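# Exact localized eigenstates of the square billiard in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A square billiard in a fixed magnetic field has approximate high-energy states localized on a single periodic orbit. We prove that they describe individual eigenstates. For a uniform field, or a narrow central flux tube, this holds for all sufficiently high states unless the field strength lies in a set of Hausdorff dimension zero. For an explicit class of fields with finitely many Fourier harmonics it holds at *every* strength, for quantum numbers in a set of density one. The levels are simple and have complete asymptotic expansions. For the uniform field they are found explicitly, with an error small compared with the mean spacing.

## I. Introduction

The square billiard in a magnetic field is a standard model of mesoscopic orbital magnetism [1]. Narevich, Prange and Zaitsev [2] studied it by a quasiclassical surface of section method, developed further in Ref. [3]. They associated a one-dimensional potential with each family of periodic orbits. For a uniform field they predicted states that contract onto the diamond orbit as the energy grows.

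Their derivation is formal, and rigorous error bounds would not by themselves establish the prediction. As Arnold stressed [4], a very accurate approximate state, or quasimode, can be far from every eigenstate. The difficulty is serious here. The field moves a localized level of wavenumber $k$ through a number of other levels of order $k$, and a near degeneracy with any of them can mix the states.

Later work on the flat torus shows where quasimodes can concentrate under electric [5] and magnetic [6] perturbations. In particular, Le Balc'h, Niu and Sun [6] show that nondegenerate critical points of the averaged vector potential obstruct observability. Eigenstates equidistribute if the averaged field never vanishes [7]. These results do not identify a quasimode with an eigenstate. In nonseparable systems, localized eigenstates are obtained by Hassell's method of varying a parameter [8]. This has been done for elliptic orbits [9], for KAM tori [10] and recently for bouncing ball orbits [11]. The conclusions hold for almost every parameter and do not identify any particular one.

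We prove two results. Theorem 1 establishes the prediction of Ref. [2] to all orders, with an exceptional set of field strengths of dimension zero. For the uniform field $B$ on a square of side $\pi$ the levels are

$$E_{n,m}=\frac{n^2}{2}-\frac{\pi Bn}{4}+(2m+1)\sqrt{\frac{2Bn}{\pi}}+\frac{7\pi^2B^2}{96}+O(n^{-1/2}).\tag{1}$$

Theorem 2 has no exceptional strengths. It applies, for example, to the field $B\sin x\sin y$ for every $B>0$, and to fields arbitrarily close to uniform in $L^2$. We know of no earlier result that identifies the quasimodes on a stable orbit with eigenstates for a specified operator without separating variables. The proof treats near degeneracies as a lattice point problem, which is solved in the Appendices.

## II. Resonances and transverse potentials

Let the field on $[0,\pi]^2$ be $B\,b(x,y)$, with $b$ smooth on the closed square. We take $B>0$, since complex conjugation reverses the field. The Hamiltonian is

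$$H=(D-A)^2,\qquad D=-i\nabla,\qquad A=(-\partial_y\psi,\partial_x\psi),$$

with Dirichlet conditions. Here $\Delta\psi=Bb$ and $\psi=0$ on the walls.

Extend $b$ and $\psi$ to the torus $\mathbb T=\mathbb R^2/2\pi\mathbb Z^2$ as functions odd in each coordinate. Then $A$ is continuous, divergence free and of mean zero. Away from the corners it is Lipschitz and piecewise smooth. The Dirichlet states are the states on $\mathbb T$ that are odd in each coordinate.

A resonance is a primitive vector $a\in\mathbb Z^2$. Put $\hat a=a/|a|$, and let $s,t$ be positively oriented Cartesian coordinates along and across $\hat a$. The lines $t=\text{const}$ are closed orbits of length $2\pi|a|$. Define

$$f_a(t)=\frac1{2\pi|a|}\oint A\cdot\hat a\,ds ,$$

the enclosed flux per unit length. At longitudinal wavenumber $\kappa$, the transverse potential of Ref. [2] is $-2\kappa f_a$ in these variables. The function $f_a$ has period $2\pi/|a|$ and is odd about each orbit through a corner.

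The four diagonal directions $(\pm1,\pm1)$ are equivalent under reflection. Write $f=f_{(1,1)}$. We assume throughout:

**(A)** The maximum $f_0$ of $f$ is attained once per period, and $\omega^2:=-f''>0$ there.

Since $f_0>0$, the maximizing billiard orbit $\gamma$ avoids the corners. It has four lifts to $\mathbb T$, one in each diagonal direction. We fix an integer $m\ge0$ and put

$$k=n/\sqrt2,\qquad \nu=(2m+1)\omega .$$

Implied constants may depend on the field, on $m$ and on other fixed parameters.

For $b=1$, $\gamma$ is the diamond joining the midpoints of the sides. With $t$ measured from it,

$$f=\frac{\pi B}{4\sqrt2}-\frac{\sqrt2B}{\pi}t^2\tag{2}$$

near $t=0$.

## III. The localized states

### A. Expansion to all orders

We use a Gaussian beam construction [12]. Take a strip without corners about the lift of $\gamma$ in direction $(1,1)$, and measure $t$ from that lift. On the strip,

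$$A=f(t)\,ds+c(s,t)\,dt+d\vartheta,\qquad \partial_sc=Bb+f',\qquad \oint c\,ds=0 .$$

The phase $\vartheta$ is single valued. Both $c$ and $d\vartheta$ are continuous, and they are smooth between the four walls $s=s_i\pm t$.

Put $\eta=k^{-1/4}$ and $z=t/\eta$. After the factor $e^{iks+i\vartheta}$ is removed, $H$ becomes

$$(k+D_s-f)^2+(D_t-c)^2\sim k^2-2f_0k+k\Big(2D_s+\sum_{j\ge2}\eta^jL_j\Big).$$

Here $L_2=D_z^2+\omega^2z^2$. Each $L_j$ has coefficients polynomial in $z$ and has parity $(-1)^j$ in $z$.

We seek a continuous function $w\sim\sum\eta^rw_r(s,z)$ on which the last bracket acts, between the walls, as $\sum_{j\ge2}\eta^je_j$. The conditions are

$$2D_sw_r=-\sum_{j=2}^r(L_j-e_j)w_{r-j},\qquad 
[w_r]=-\sum_{p=1}^r\frac{(\pm z)^p}{p!}\,[\partial_s^pw_{r-p}],\tag{3}$$

where square brackets denote jumps at $s=s_i$.

Start with $e_2=\nu$ and $w_0=u_m(z)$, the $m$th eigenfunction of $L_2$. At order $r\ge3$, Eq. (3) determines $w_r$ up to a function of $z$, provided the solution closes up around the orbit. The closing condition has the form

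$$(L_2-\nu)\bar w_{r-2}=e_ru_m+\text{known terms},$$

where $\bar w_{r-2}(z)$ is the function left free two steps earlier. The free functions do not enter the jumps, because $\partial_s$ annihilates them. The Fredholm alternative therefore fixes $e_r$ and $\bar w_{r-2}\perp u_m$. Each $w_r$ is a polynomial in $z$ times $e^{-\omega z^2/2}$, and parity gives $e_r=0$ for odd $r$.

Now truncate the series, cut it off in $t$, and sum over the four reflections $\mathcal R:(x,y)\mapsto(\pm x,\pm y)$ with signs $\det\mathcal R$. The result is smooth on the closed square. By the continuity conditions, its boundary values are smaller in $C^2$ than any prescribed power of $n$, and we subtract a linear extension of them. The four reflected beams are asymptotically orthogonal. This gives normalized Dirichlet quasimodes of arbitrarily high order, with

$$E(n)\sim k^2-2f_0k+\nu k^{1/2}+\sum_{j\ge0}e_{2j+4}\,k^{-j/2},\tag{4}$$

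$$\Psi=C_n\sum_{\mathcal R}\det\mathcal R\;\big(e^{iks+i\vartheta}u_m(k^{1/4}t)\big)\circ\mathcal R+O_{L^2}(k^{-1/4}).\tag{5}$$

The construction is analytic in $B$. The error bounds also hold for first derivatives in $B$, locally uniformly.

### B. The uniform field

Write $c=c_0(s)+tc_1(s)+\cdots$. Since Eq. (2) is exactly quadratic,

$$L_3=-2c_0D_z,\qquad L_4=(D_s-f_0)^2+c_0^2-c_1(zD_z+D_zz).$$

Thus $w_1=0$, $w_2$ is independent of $s$, and $D_sw_3=c_0D_zu_m$ is continuous. Hence $[w_4]=0$, and the closing condition gives $e_4=f_0^2+\langle c_0^2\rangle$, where $\langle\cdot\rangle$ is the mean.

The function $c_0$ is a triangular wave of mean zero, with slopes $\pm B$ on segments of length $\pi/\sqrt2$. Therefore

$$e_4=\frac{\pi^2B^2}{32}+\frac{\pi^2B^2}{24}=\frac{7\pi^2B^2}{96},$$

which gives Eq. (1). The first three terms of Eq. (1) agree with Ref. [2]. The term $\pi^2B^2/24$ comes from the bending of the orbit and is absent there. At fixed $B$ it is of the order of the mean spacing $4/\pi$.

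### C. A criterion for exactness

Call these states **exact** along a set of integers if the following holds for all large $n$ in the set. The billiard has a simple eigenvalue with expansion (4), and its normalized eigenfunction agrees with the above series to every order in $1/n$, up to a phase.

It suffices that, for one fixed $N$, precisely one eigenvalue lies within $n^{-N}$ of a sufficiently long truncation of Eq. (4), counting multiplicity. Indeed, by the spectral theorem, a quasimode with error $n^{-N'}$ then lies within $O(n^{N-N'})$ of that eigenspace, and $N'$ is arbitrary.

## IV. Uniform field and flux tubes

**Theorem 1.** *Assume (A), and that $\max f_a<f_0$ for every nondiagonal $a$. For all $B>0$ outside a set of Hausdorff dimension zero, and every $m$, the states are exact along the set of all positive integers $n$.*

For $b=1$, the Fourier series of $b$ gives $\max f_a=\pi B/(4|a_1a_2||a|)$ when $a_1a_2$ is odd, and $f_a=0$ otherwise. So the theorem applies to the uniform field.

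It also applies to a narrow Gaussian tube of radius $\rho$ at the center. The flux through a diagonal orbit is proportional to

$$\operatorname{erf}\frac{d+t}{\rho}\,\operatorname{erf}\frac{d-t}{\rho},\qquad d=\pi/\sqrt8 .$$

This is even and its logarithm has negative second derivative, so (A) holds. In any direction, a flux element has one image of each sign per half period of $f_a$. Hence no orbit encloses more than the total flux, and the axial orbits enclose none. The other nondiagonal directions have $|a|\ge\sqrt5$. It is therefore enough that $\gamma$ enclose more than $\sqrt{2/5}$ of the total flux.

### A. Level crossings

We vary $B$, as in Ref. [8]. Fix $N$ and a compact interval of positive $B$. Take a quasimode $\Psi$ of much higher order than $N$, and put

$$E=\langle\Psi|H|\Psi\rangle,\qquad r=(H-E)\Psi,\qquad \tilde H=H-|r\rangle\langle\Psi|-|\Psi\rangle\langle r| .$$

Then $\tilde H\Psi=E\Psi$. Both $\tilde H-H$ and its $B$ derivative have norm $o(n^{-N})$. Let $\Lambda_j(B)$ be the ordered eigenvalues of $\tilde H$ on $\Psi^\perp$, which are continuous and piecewise analytic. We shall prove that there is $\beta>0$ such that, for large $n$,

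$$|\Lambda_j-E|\le1\quad\Longrightarrow\quad\partial_B(\Lambda_j-E)\ge\beta n\tag{6}$$

wherever the derivative exists.

Given Eq. (6), each branch satisfies $|\Lambda_j-E|\le2n^{-N}$ on at most one interval, of length $O(n^{-N-1})$. Only $O(n^2)$ branches matter, because $H\ge-\Delta/2-C$. The sum $\sum n^{2-(N+1)\alpha}$ converges for $\alpha>3/(N+1)$. Thus the values of $B$ lying in these intervals for infinitely many $n$ form a set of dimension at most $3/(N+1)$.

At every other $B$, the criterion of Sec. III C holds. Intersecting over $N$, and then taking a countable union over $m$ and over compact intervals, proves the theorem.

### B. A slow level must concentrate on the orbit

Suppose Eq. (6) fails along a sequence with $n\to\infty$ and $B$ convergent. We have $\partial_BE=-2kf_0/B+O(\sqrt k)$ and $\partial_BH=-(2/B)A\cdot D+O(1)$. The Hellmann–Feynman formula then supplies normalized odd functions $\phi\perp\Psi$ on $\mathbb T$ with

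$$\|(H-E)\phi\|=O(1),\qquad \langle\phi|A\cdot D|\phi\rangle\ge k\,(f_0-o(1)).$$

Pass to a subsequence with a semiclassical measure $\mu$ [13]. This is a probability measure on positions and unit directions $\xi$, and $\int A\cdot\xi\,d\mu\ge f_0$.

The commutator of $A\cdot D$ with a smooth semiclassical observable has expectation $o(k)$, as one sees by approximating $A$ uniformly by smooth functions. Hence $\mu$ is invariant under free motion, and $A\cdot\xi$ may be replaced by its time average. That average is zero in irrational directions and $f_a$ in direction $a$. By hypothesis, $\mu$ must be carried by the four lifts of $\gamma$. By invariance and symmetry it is uniform on each, with mass $1/4$.

### C. Concentration contradicts orthogonality

On the strip of Sec. III A, expand

$$e^{-i\vartheta}\phi=\sum_je^{ik_js}g_j(t),\qquad k_j=j/\sqrt2 .$$

Since $c$ is Lipschitz, $(D_t-c)^2-D_t^2+2D_t\circ c$ is bounded. Therefore

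$$(D_t^2-Q_j)g_j=D_tF_j+G_j,\qquad Q_j=E-(k_j-f)^2,$$

where $\sum_j(\|F_j\|^2+\|G_j\|^2)=O(1)$.

Let $\chi$ equal one on $[-1,1]$ and vanish outside $[-2,2]$. For small fixed $\delta$, put $v_j=\chi(t/\delta)g_j$. These functions obey the same equations with new sources $\tilde F_j,\tilde G_j$, whose $\ell^2L^2$ norms satisfy

$$\|\tilde F\|\lesssim1+M/\delta,\qquad\|\tilde G\|\lesssim\delta^{-1}+M/\delta^2 .$$

Here $M$ is the norm of $\phi$ on $\delta\le|t|\le2\delta$. Only the two transverse lifts meet that region, so $M^2\lesssim\delta+o(1)$.

Set aside the channel $j=n$ and one channel $j=j'$ for which $k_{j'}-f_0$ is nearest to $-\sqrt E$. Since $k-f_0=\sqrt E+o(1)$, every other channel has $|Q_j|\gtrsim k+|k_j|$ and $|Q_j'|\lesssim|Q_j|$ on $|t|\le2\delta$. For these channels,

$$\|v_j\|\lesssim\delta\|\tilde F_j\|+\delta^2\|\tilde G_j\|.\tag{7}$$

This is a version of the one-dimensional estimate of Burq and Zworski [14]. If $Q_j<0$, it follows by pairing the equation with $v_j$ and using Poincaré's inequality. If $Q_j>0$, the quantity

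$$Y=\big(|v_j|^2+|D_tv_j-\tilde F_j|^2/Q_j\big)^{1/2}$$

vanishes for $t<-2\delta$ and satisfies $Y'\lesssim Y+|\tilde F_j|+|\tilde G_j|/\sqrt{Q_j}$. Gronwall's inequality gives Eq. (7) once $k\ge\delta^{-2}$. Summing, these channels carry mass $O(\delta)+o(1)$.

The channel $j'$ carries mass $o(1)$, because $\mu$ has no mass with the reversed direction in the strip.

For $j=n$, let $h=D_t^2+2k(f_0-f)$, with Dirichlet conditions at $\pm3\delta$. Then $(h-\nu\sqrt k)v_n=D_tF+G$, with $F,G$ bounded in $L^2$ for fixed $\delta$. The harmonic approximation [15] gives

$$|h-\nu\sqrt k|\gtrsim h+\sqrt k$$

on the complement of the $m$th eigenfunction. Since $D_t^2\le h$, the component of $v_n$ in that complement is $O(k^{-1/4})$. Its component along the eigenfunction is $o(1)$, by Eq. (5), because $\phi$ is odd and orthogonal to $\Psi$.

Thus the strip $|t|\le\delta$ has mass $O(\delta)+o(1)$. But it contains a lift of mass $1/4$. For small $\delta$ this is a contradiction, which proves Eq. (6) and Theorem 1.

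## V. Every field strength

We now take $b$ to be a finite sum $\sum b_{pq}\sin px\sin qy$. Resonances whose length is commensurable with that of $\gamma$ need a condition that prevents systematic degeneracy.

**(B)** Whenever $|a|^2/2$ is a perfect square, either $f_a=0$, or all critical points of $f_a$ are nondegenerate and $\nu/\sqrt{-f_a''}$ is not an odd integer at any local maximum other than a lift of $\gamma$.

Conditions (A) and (B) involve finitely many trigonometric polynomials, and they do not depend on $B$.

**Theorem 2.** *Let $b$ be a finite sine sum satisfying (A) and (B). For every $B>0$, the states are exact along a set of $n$ of density one.*

For $b=\sin x\sin y$ only the diagonal $f_a$ are nonzero, and they are sinusoids. The theorem then applies for every $m$, with

$$E(n)=\frac{n^2}2-\frac{Bn}2+(2m+1)\sqrt{\frac{Bn}2}+O(1).$$

One may add finitely many harmonics for which $(p^2+q^2)/2$ is not a square, with arbitrary coefficients.

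For a square partial Fourier sum of the uniform field, each nonzero $f_a$ is proportional to a partial sum of $\sum_{j\text{ odd}}j^{-3}\sin(j|a|t)$. By the Fejér–Jackson inequality, this sum has negative second derivative on $0<t<\pi/|a|$. So $f_a$ has just two critical points per period, both nondegenerate. Rescaling the harmonics of each nondiagonal direction by a factor arbitrarily near one then secures (B) for all $m$.

To prove the theorem, let $X\le n\le2X$. Let $N$ be the absolute constant chosen in Appendix B, and let $E(n)$ denote Eq. (4) truncated with error $O(X^{-N-3})$. As in the theory of periodic operators [16], we divide momentum space into nonresonant and resonant regions.

### A. Nonresonant levels

The function $e^{iP\cdot\mathbf x+i\sigma}$ has energy $|P|^2+U$ if

$$2P\cdot(\nabla\sigma-A)+\mathcal F(\sigma)=U,\qquad\mathcal F(\sigma)=(\nabla\sigma-A)^2-i\Delta\sigma .$$

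Define trigonometric polynomials $\sigma_j$ of mean zero by

$$P\cdot(\nabla\sigma_0-A)=0,\qquad 2P\cdot(\nabla\sigma_{j+1}-A)=\langle\mathcal F(\sigma_j)\rangle-\mathcal F(\sigma_j).$$

A fixed number of steps involves only harmonics $|l|\le R$, for some fixed $R$. We work in

$$\Omega=\{P:\ X/4\le|P|\le4X,\quad |P\cdot l|\ge\tfrac12X^{0.86}\ \text{ for all integer }0<|l|\le R\}.$$

There $\sigma_0=O(X^{0.14})$, and by induction $\sigma_{j+1}-\sigma_j=O(X^{-0.58-0.72j})$. The residual of $\sigma_j$ is $2P\cdot\nabla(\sigma_j-\sigma_{j+1})$. We stop at a $\sigma$ with residual $O(X^{-N-2})$, and from now on let $U(P)$ denote the real part of $\langle\mathcal F(\sigma)\rangle$.

The function $U$ is rational of bounded degree. Parseval's identity for $\nabla\sigma_0-A$ gives

$$U=U_0+O(X^{-0.44}),\qquad U_0=B^2\sum_l|\hat b(l)|^2\frac{P\cdot P}{(P\cdot l)^2}=O(X^{0.28}).\tag{8}$$

These bounds persist for complex $P$ with $|P|\le8X$ and $|P\cdot l|\ge X^{0.86}/4$.

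In the polar angle $\theta$ of $P$, $U_0$ is a positive combination of functions $\sec^2(\theta-\theta_l)$. Hence $\partial_\theta^2U_0\ge2U_0\gtrsim1$. Cauchy's estimate on discs of radius $\asymp X^{-0.14}$ bounds $\partial_\theta^2(U-U_0)$ by $O(X^{-0.16})$. Thus

$$\partial_\theta^2U\gtrsim1\quad\text{on }\Omega.\tag{9}$$

**Lemma 1.** *At most $O(X^{0.99})$ integers $n\in[X,2X]$ satisfy*

$$\big|\,|P|^2+U(P)-E(n)\big|\le X^{-N}\tag{10}$$

*for some $P\in\Omega\cap\mathbb Z^2$.*

The proof is in Appendix B.

### B. Resonant levels

For each primitive $a$ with $|a|\le R$, we use the separable operator

$$H_a=D_s^2+h_a,\qquad h_a=D_t^2-2f_a(t)D_s .$$

Its levels are $\kappa^2+\lambda$, where $\kappa\in\mathbb Z/|a|$ and $\lambda$ is an eigenvalue of $h_a$ in the channel $D_s=\kappa$. For diagonal $a$, call the $m$th level in the channel $\kappa=k$ the *target*.

**Lemma 2.** *Fix $a$ and $W$. For all but $o(X)$ integers $n\in[X,2X]$, no level of $H_a$ other than the target satisfies*

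$$|\kappa^2+\lambda-E(n)|\le W,\qquad X/4\le\kappa\le4X,\qquad\lambda\le X^{1.74}.\tag{11}$$

The proof is in Appendix A.

### C. No level has been missed

For an amplitude $\zeta(\mathbf x,P)$ define $Te^{iP\cdot\mathbf x}=\zeta(\mathbf x,P)e^{iP\cdot\mathbf x}$. Suppose that, uniformly in $P$,

$$\partial_{\mathbf x}^j\zeta=O(X^{0.14j})\ \ (j\ge0),\qquad\nabla_P\zeta=O(X^{-0.72}),\qquad|\zeta|^2=\chi(P)^2+o(1)\ \text{ in }C^3(\mathbb T).$$

Then, in operator norm,

$$TT^*=\chi(D)^2+o(1),\qquad[T,\Xi(D)]=o(1)\tag{12}$$

for any bounded $\Xi$ with Lipschitz constant $O(X^{-0.86})$.

To see this, note that the Fourier coefficients $\hat\zeta(l,P)$ are negligible for $|l|>K=X^{0.141}$. The matrix elements of $TT^*$ are

$$\sum_P\hat\zeta(Q-P,P)\,\overline{\hat\zeta(Q'-P,P)} .$$

Replacing both second arguments by $Q$ gives the Fourier coefficients of $|\zeta(\cdot,Q)|^2$. By Schur's test this changes the operator by $O(K^5X^{-0.72})=o(1)$. The same test bounds the commutator by $O(K^3X^{-0.86})$.

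Now let $n$ avoid the exceptional sets of both lemmas. Let $\phi$ be a normalized odd function in the spectral subspace $|H-E(n)|\le X^{-N-2}$. Since $\|(-\Delta-E(n))\phi\|=O(X)$, its Fourier mass outside the annulus $X/2\le|P|\le2X$ is $o(1)$.

*The nonresonant part.* Choose $\chi_0$ supported in $\Omega$, with gradient $O(X^{-0.86})$. Let it equal one on the part of the annulus where all $|P\cdot l|\ge X^{0.86}$. Define $T_0$ by the amplitude $\chi_0e^{i\sigma}$, which meets the above conditions because $\sigma_0$ is real.

By Lemma 1 and self-adjointness, the overlap of $\phi$ with each state $e^{iP\cdot\mathbf x+i\sigma}$ is $O(X^{-2})$. There are $O(X^2)$ such states, so $\|T_0^*\phi\|=o(1)$. By Eq. (12), $\|\chi_0(D)\phi\|=o(1)$.

*The resonant parts.* The rest of the annulus is covered by the sets $\{\Xi_a=1\}$ for finitely many cutoffs $0\le\Xi_a\le1$. We take $\Xi_a$ to have gradient $O(X^{-0.86})$ and support in

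$$X/4\le P\cdot\hat a\le4X,\qquad|P\times\hat a|\le2X^{0.86}.$$

We choose the four diagonal cutoffs as reflections of one another.

Next we average along $a$, as in Ref. [6]. Let $\chi_a(P/X)$ be a fixed smooth cutoff in a narrow cone about $a$, equal to one on the support of $\Xi_a$. The field $A-f_a\hat a$ contains only harmonics with $l\cdot a\ne0$. So

$$P\cdot\nabla\sigma_a=P\cdot(A-f_a\hat a)$$

has a real solution that is smooth and homogeneous of degree zero in the cone. Define $T_a$ by the amplitude $\zeta_a=\chi_ae^{i\sigma_a}$.

Applied to $e^{iP\cdot\mathbf x}$, both $HT_a$ and $T_aH_a$ give the amplitude

$$(|P|^2-2f_aP\cdot\hat a)\,\zeta_a+O(1).$$

For $T_aH_a$ we use $\zeta_a(\mathbf x,P+l)-\zeta_a(\mathbf x,P)=O(1/X)$. The remainders have bounded $\mathbf x$ derivatives of every order, so they define bounded operators. Hence

$$\|(H_a-E(n))T_a^*\phi\|\le C,$$

with $C$ independent of $W$.

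Expand $T_a^*\phi$ in joint eigenstates of $D_s$ and $H_a$. Only channels with $X/4\le\kappa\le4X$ survive multiplication by $\Xi_a(D)$. The levels farther than $W$ from $E(n)$ contribute norm at most $C/W$. The levels with $\lambda>X^{1.74}$ contribute $O(X^{-0.02})$ after multiplication by $\Xi_a(D)$, because $\|\Xi_a(D)h_a\|\lesssim X^{1.72}$. By Lemma 2 only the target remains. So Eq. (12) gives

$$\|\Xi_a(D)\phi\|\le|\langle\text{target}|T_a^*\phi\rangle|+C/W+o(1),\tag{13}$$

where the first term is absent for nondiagonal $a$.

Suppose the odd spectral subspace had dimension at least two. We could then choose $\phi$ so that the first term vanishes for $a=(1,1)$. By oddness, the left side of Eq. (13) is the same for all four diagonals. Adding the finitely many regions would give $1\le C'/W+o(1)$, which is false for large fixed $W$.

The subspace therefore has dimension at most one. The quasimode supplies an eigenvalue within $O(X^{-N-3})$ of $E(n)$. The criterion of Sec. III C, applied on dyadic ranges of $n$, proves Theorem 2.

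## VI. Summary

### A. Consequences

The eigenstates of both theorems are given by Eq. (5). Their probability densities converge to normalized length on the single orbit $\gamma$, and their width is of order $k^{-1/4}$. The approximation also holds in $H^2$ to every order, so

$$\|\Psi\|_{L^p}\asymp k^{1/8-1/(4p)},\qquad2\le p\le\infty .$$

By contrast, normalized eigenfunctions of the field-free square have sup norm $O(k^\varepsilon)$, by the divisor bound. For the fields of Theorem 2, every nonzero strength, however small, produces power growth.

The Hellmann–Feynman formula gives the magnetic moment $-\partial_BE=2kf_0/B+O(\sqrt k)$. The paramagnetism predicted in Ref. [2] thus belongs to individual eigenstates.

### B. Limits of the results

We have kept $m$ fixed and have not treated the flux line of zero radius. Theorem 2 does not include the exactly uniform field, whose reflected extension is discontinuous, so that the iteration of Sec. V A is unavailable. For that field we do not know whether localized eigenstates also exist at the strengths excluded by Theorem 1.

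## Appendix A: Resonant coincidences

We prove Lemma 2. Every $\lambda$ is an eigenvalue of $D_t^2-2\kappa f_a$ on the circle of length $2\pi|a|$. Except in the target channel, we use this larger spectrum.

### 1. The range $\lambda\le X^{1.02}$, away from critical values

Put $d=k-\kappa$, which is $O(X^{0.02})$ by Eq. (11), and

$$y=\frac{E(n)-\kappa^2}{2\kappa}=d-f_0+\frac{d^2-2f_0d+\nu\sqrt k+\cdots}{2\kappa}.\tag{A1}$$

Then $\lambda=2\kappa y+O(1)$. Suppose $y$ is at least a fixed distance $\delta$ from the critical values of $-f_a$. The Bohr–Sommerfeld rule [17] requires

$$\varphi:=\sqrt{2\kappa}\,S(y)\in\tfrac\pi2\mathbb Z+O(X^{-1/2}),\qquad S(y)=\int(y+f_a)^{1/2}dt,\tag{A2}$$

where the integral is over one of the finitely many components of $\{y+f_a>0\}$. Here $1\lesssim S\lesssim X^{0.01}$ and $|S'|+|S''|\lesssim S$.

Choose a step in the lattice of pairs $(k,\kappa)$ that changes $\kappa$ by $\asymp X^{0.6}$ and $d$ by $O(X^{-0.6})$. If $|a|/\sqrt2$ is rational, take a multiple of an exact relation. Otherwise $|a|/\sqrt2$ is a quadratic irrational, and a continued fraction convergent supplies the step.

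The relevant pairs lie on lattice lines with this step. Each line that meets the strip of relevant pairs has $\asymp X^{0.4}$ points in a slightly larger strip, which contains $O(X^{1.02})$ points in all. So there are $O(X^{0.62})$ lines.

Along a line, Eq. (A1) gives $y'=O(X^{-0.6})$ and $y''=O(X^{-1.3})$. In particular, $y$ changes by $o(1)$. Also

$$\frac{\varphi''}{\varphi}=-\frac{\kappa'^2}{4\kappa^2}+O(X^{-1})\asymp-X^{-0.8}.$$

Thus $|\varphi''|\asymp\Lambda$ on each line, for some $X^{-0.3}\lesssim\Lambda\lesssim X^{-0.29}$.

By van der Corput's second derivative estimate [18], among $L$ consecutive integers at most

$$O(LX^{-1/2}+L\Lambda^{1/3}+\Lambda^{-1/2})$$

satisfy Eq. (A2). This is $O(X^{0.31})$ per line, and $O_\delta(X^{0.93})$ in total.

### 2. Near critical values

Suppose $y$ is within $\delta$ of $-f_*$, where $f_*$ is a critical value of $f_a$. Then $d=f_0-f_*+O(\delta)+o(1)$.

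If $|a|/\sqrt2$ is irrational, the sequence $n|a|/\sqrt2$ is equidistributed modulo one. So this occurs for $O(\delta X)+o(X)$ values of $n$, and we let $\delta\to0$ after $X\to\infty$.

Otherwise $|a|^2/2$ is a perfect square and $d\in\mathbb Z/|a|$. For small $\delta$ we must then have $d=f_0-f_*$ exactly, and

$$\lambda=-2f_*\kappa+\nu\sqrt\kappa+O(1).\tag{A3}$$

Two cases are immediate. If $f_a=0$, then $|a|^2\lambda$ is a square. There are $O(X^{1/4})$ possible values, each allowing $O(X^{1/2})$ values of $n$. If $a$ is diagonal and $d=0$, condition (A) and the harmonic approximation show that only the target qualifies.

In the remaining cases, let $\kappa$ vary continuously. We claim that real normalized eigenfunctions $w$ obeying Eq. (A3) satisfy

$$\|w'\|^2/\sqrt\kappa\longrightarrow\infty\quad\text{uniformly as }\kappa\to\infty.\tag{A4}$$

Multiplying the eigenvalue equation by $2f_a'w'+f_a''w$ and integrating gives

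$$2\kappa\int f_a'^2w^2=-2\int f_a''w'^2+\tfrac12\int f_a''''w^2 .$$

Suppose $\|w'\|^2\lesssim\sqrt\kappa$ along a sequence. Then the mass of $w$ is tight at distance $O(\kappa^{-1/4})$ from the critical points. After rescaling by this length, $w$ is bounded in $H^1$, so it has a nonzero $L^2$ limit at some critical point $t_*$. The rescaled equation forces $f_a(t_*)=f_*$, and the limit satisfies

$$\big(D_z^2-f_a''(t_*)z^2\big)w=\nu w .$$

For $f_a''(t_*)>0$ this equation has no nonzero $L^2$ solution. For $f_a''(t_*)<0$ such a solution is excluded by (B). This proves Eq. (A4).

For each ordered branch put $G_j=\lambda_j/\kappa+2f_*-\nu/\sqrt\kappa$. Equation (A3) says that $|G_j|\le C/X$. Throughout this band,

$$G_j'=-\frac{\|w'\|^2}{\kappa^2}+\frac{\nu}{2\kappa^{3/2}}\le-M_XX^{-3/2},\qquad M_X\to\infty .$$

Each branch therefore crosses the band at most once, and it accounts for $o(X^{1/2})$ values of $n$. Only $O(X^{1/2})$ branches have $\lambda=O(X)$. The total is $o(X)$.

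### 3. The range $X^{1.02}\le\lambda\le X^{1.74}$

There are now no turning points. The Liouville–Green estimate [17] gives

$$\big\langle(\lambda+2\kappa f_a)^{1/2}\big\rangle=\tau+O(\kappa\lambda^{-3/2}),\qquad\tau\in\mathbb Z/|a| .$$

Since $\langle f_a\rangle=0$, inversion yields $\lambda=\tau^2+\tau^2F(\kappa/\tau^2)+O(1)$, where $F$ is analytic and vanishes to second order at zero.

Restrict to a dyadic range $\tau\asymp V$, with $X^{0.51}\lesssim V\lesssim X^{0.87}$. Put

$$J=X^2/V^2,\qquad M=\max(J,X^{1/2}),$$

so that $M/V^2\lesssim X^{-0.04}$. Let $(r,\theta)$ be polar coordinates of $P=(\kappa,\tau)$. Solving Eq. (11) for $n$ shows that

$$\Theta(P)=\sqrt2\,(r+f_0+g),\qquad g=-\frac{\nu}{2\sqrt r}+O(J/X),$$

is within $O(1/X)$ of an integer. The remainder in $g$ is holomorphic, with the same bound, on scales $X$ in $r$ and $V/X$ in $\theta$. Cauchy's estimates therefore control its derivatives.

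Let $\varrho$ be a smooth majorant of the region, adapted to these scales. For a parameter $1\ll Z\ll X$, Fejér's kernel and Poisson summation bound the number of such $P$ by a constant times

$$VZ+\frac ZX\sum_{1\le h\le X/Z}\ \sum_{l\in|a|\mathbb Z^2}|I(h,l)|,\qquad I(h,l)=\int\varrho\,e^{2\pi i(h\Theta-l\cdot P)}dP .\tag{A5}$$

Since $hV^2/X\gtrsim X^{0.02}$, integration by parts makes the terms negligible unless $l_1\asymp h$ and $l_2\asymp hV/X$.

For the remaining terms, the second $\theta$ derivative of the phase is $\asymp hX$. Any stationary point is within $O(J/(VX))$ of the direction of $l$. Stationary phase in $\theta$ leaves an integral over $r\asymp X$. Its amplitude is $O((X/h)^{1/2})$ and is smooth on scale $X$. Up to a constant, its phase is

$$(\sqrt2h-|l|)\,r-\frac{h\nu}{\sqrt{2r}}+O(hJ/X),\tag{A6}$$

again with a holomorphic remainder. Thus $|I|\lesssim X^{3/2}h^{-1/2}$ in all cases. If $V\ge X^{0.78}$, then $J\le X^{0.44}$, and the second derivative of (A6) has size $hX^{-5/2}$. In that case $|I|\lesssim X^{7/4}/h$.

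Integration by parts in $r$ also shows that $I$ is negligible unless the integer $j=|l|^2-2h^2$ satisfies

$$|j|\lesssim X^\varepsilon\big(h/X+h^2M/X^2\big).$$

For small $\varepsilon$ this implies $|j|=o(l_2^2)$. Given $j$ and $l_2$, the equation

$$2h^2-l_1^2=l_2^2-j$$

therefore represents a nonzero integer by a fixed nondegenerate binary form in the integers $h$ and $l_1/|a|$. By the divisor bound, in $\mathbb Z$ or in a real quadratic order, it has $O(X^\varepsilon)$ solutions in our range. Hence the number of contributing pairs $(h,l)$ with $h\asymp h_1$ is

$$O\big(X^{2\varepsilon}(h_1V/X)(1+M/Z^2)\big).$$

For $V\le X^{0.78}$, take $Z=M^{2/5}$. Up to a factor $X^{3\varepsilon}$, the bound (A5) becomes

$$VZ+VZ^{1/2}(1+M/Z^2)\lesssim VM^{2/5}\lesssim X^{0.98}.$$

For $V\ge X^{0.78}$, take $Z=X^{1/8}$ and use the second bound on $I$. This gives

$$VZ+VZX^{-1/4}(1+X^{1/2}/Z^2)\lesssim VX^{1/8}\lesssim X^{0.995}.$$

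Summing over dyadic $V$ gives $o(X)$ and completes the proof of Lemma 2.

## Appendix B: Nonresonant coincidences

We prove Lemma 1. Fix $\varepsilon=10^{-3}$.

### 1. Reduction to curves

Put $G(n)=E(n)-n^2/2$. Then $G'=O(1)$, and $G''\asymp-X^{-3/2}$ because $\nu>0$.

Divide $[X,2X]$ into intervals of length at most $X^{0.89}$. At the initial point of each, Dirichlet's theorem gives integers $p,q$ with

$$1\le q\le X^{0.305},\qquad|qG'-p|\le X^{-0.305}.$$

Split the interval into progressions $n=n_0+qi$, with at most $I=X^{0.585}$ terms each. There are $O(X/I)$ progressions in all. On each of them, Taylor's formula gives

$$G(n)=G(n_0)+pi+O(X^{0.28}).$$

Since $|P|^2$ is an integer and $U=O(X^{0.28})$, a solution of Eq. (10) must satisfy

$$|P|^2=Z(i):=\tfrac12(n_0+qi)^2+pi+j\tag{B1}$$

for one of $O(X^{0.28})$ values $j\in\frac12\mathbb Z$. We shall show that each choice of progression and $j$ allows $O(I^{1/2}X^{2\varepsilon})$ values of $i$. This gives the total

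$$O\big(X^{1.28+2\varepsilon}I^{-1/2}\big)=O(X^{0.9875+2\varepsilon})=O(X^{0.99}),$$

as required.

Fix such a choice, and let $i$ and $P$ be real. By Eq. (9), for each $i$ the solutions of Eqs. (10) and (B1) form $O(1)$ circular arcs of length $O(X^{1-N/2})$. The endpoints of these arcs sweep out a semialgebraic set of dimension at most one. Its complexity is bounded independently of $X$, because $U$ is rational and $E$ is a Laurent polynomial in $\sqrt n$. Every solution lies within $O(X^{1-N/2})$ of this set.

### 2. Auxiliary polynomials

Project onto the plane $(i,P_1)$. We use the determinant method of Bombieri and Pila [19]. Choose a degree $d$ so large that the number $r=(d+1)(d+2)/2$ of monomials of degree at most $d$ satisfies $\varepsilon(r-1)/2>d$. Set $N=2dr+6$.

The Yomdin–Gromov theorem [20] covers a semialgebraic curve in the unit square by maps of $(0,1)$ whose derivatives up to order $r$ are bounded by one. The number of maps depends only on $r$ and the complexity. Apply it to our projected set, scaled down by $4X$, and cut each parameter interval into $O(X^\varepsilon)$ pieces of length at most $X^{-\varepsilon}$.

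Take $r$ points on one piece, and form the determinant of the $r$ monomials at these points. By Taylor expansion it is

$$O\big(X^{dr-\varepsilon r(r-1)/2}\big)=o(1).$$

Moving the points by $O(X^{1-N/2})$ changes it by $o(1)$. At integer solutions near the piece it is an integer, so it vanishes.

Hence all integer solutions $(i,P_1)$ lie on $O(X^\varepsilon)$ algebraic curves of degree at most $d$. By Cramer's rule their equations have integer coefficients of size $X^{O(1)}$. The same holds for their irreducible factors, which we now consider by their degree in $P_1$.

- **Degree at least two.** We use Heath-Brown's bound [21]. An irreducible integer polynomial of bounded degree has
$$O\big(\max(Y_1,Y_2)^\varepsilon\exp(\log Y_1\log Y_2/\log Y)\big)$$
integer zeros with $|x_1|\le Y_1$ and $|x_2|\le Y_2$, uniformly in its coefficients. Here $Y$ is the largest value of $Y_1^{e_1}Y_2^{e_2}$ over its monomials $x_1^{e_1}x_2^{e_2}$. With $Y_1=I$, $Y_2=4X$ and $Y\ge Y_2^2$, this gives $O(I^{1/2}X^\varepsilon)$ points.
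- **Degree one, with nonconstant leading coefficient.** The factor is $F_1(i)P_1+F_0(i)$. At an integer zero, $F_1(i)$ divides the nonzero resultant of $F_0$ and $F_1$. This allows $O(X^\varepsilon)$ values of $i$.
- **Degree zero.** There are $O(1)$ values of $i$.

The remaining factors are graphs of polynomials in $i$. The same argument applies to $P_2$. Apart from $O(I^{1/2}X^{2\varepsilon})$ values of $i$, all solutions therefore lie on $O(X^{2\varepsilon})$ polynomial curves $P=P(i)$ of degree at most $d$.

### 3. Polynomial curves

It remains to show that each such curve carries $O(1)$ solutions. If it carries more than $2d$, then $P_1(i)^2+P_2(i)^2=Z(i)$ identically. The leading terms of real squares cannot cancel. So the curve is a line,

$$P(i)=P(0)+iw,\qquad|w|^2=q^2/2 .$$

This line is nearly radial. Indeed, $p=O(q)$ and $pi+j=O(X)$, so

$$(P\times w)^2=\tfrac12q^2Z-\tfrac14Z'^2=\tfrac12q^2(pi+j)-\tfrac12qnp-\tfrac14p^2=O(q^2X).$$

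At any point of the line in $\Omega$, therefore, $w=\alpha P+O(qX^{-1/2})$ with $\alpha=O(q/X)$.

Let $z$ be complex, with $|z|$ at most a small constant times $X/q$. Then

$$(P+zw)\cdot l=(1+z\alpha)\,P\cdot l+O(X^{1/2}),$$

so $P+zw$ remains in the complex region where Eq. (8) holds. Cauchy's estimate gives

$$\frac{d^2}{di^2}U(P(i))=O(q^2X^{-1.72}).$$

Consequently

$$\frac{d^2}{di^2}\Big[E(n_0+qi)-Z(i)-U(P(i))\Big]=q^2G''+O(q^2X^{-1.72})\asymp-q^2X^{-3/2}.$$

The line meets $\Omega$ in $O(1)$ intervals. Three integer solutions of Eq. (10) in one interval would give a second divided difference of size $O(X^{-N})$, contrary to the last formula. Each line thus carries $O(1)$ solutions, and Lemma 1 is proved.
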